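\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
\numberwithin{equation}{section}

\newcommand{\rb}{\mathbb{R}}
\newcommand{\cb}{\mathbb{C}}
\newcommand{\ovl}{\overline}
\newcommand{\dbar}{\bar\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[NLS with a delta potential by direct scattering]
{Long-Time Asymptotics by Direct Scattering for Even Solutions of the
NLS Equation with a Delta Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

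\begin{abstract}
We give a short proof of the theorem of Deift and Park on even perturbations
of the ground state of the focusing nonlinear Schr\"odinger equation (NLS)
with a delta potential. We build the Jost matrix on the half-line from the weak
solution itself. Unitarity bounds this matrix uniformly in space and time, and
the Cauchy--Pompeiu formula then compares it with an explicit local model.
No inverse problem is solved and no singular integral operator is inverted.
The proof also gives a smaller error term, for a larger class of perturbations,
than the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation with a point impurity of
strength $q\in\rb$,
\begin{equation}\label{eq:nls}
iu_t+\tfrac12u_{xx}+q\,\delta_{x=0}\,u+|u|^2u=0,
\end{equation}
is a Gross--Pitaevskii model for an attractive condensate. On even functions the
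impurity acts as the Robin condition $u_x(0+,t)+qu(0,t)=0$, which is an integrable
boundary condition for NLS on the half-line (see \cite{Sk}, \cite{BT}, \cite{Ta},
\cite{Fo}). The ground states of \eqref{eq:nls} are $e^{i\mu^2t/2}v_\mu(x)$, where
\[
v_\mu(x)=\mu\sech\big(\mu|x|+\tanh^{-1}(q/\mu)\big),\qquad \mu>|q|.
\]

In \cite{HZ} Holmer and Zworski followed small even perturbations of $v_\mu$
up to times of order $|q|^{-2/7}$. Deift and Park \cite{DP} found the behavior
as $t\to\infty$. They extend the solution to the line by the B\"acklund
transformation of \cite{BT}, \cite{Ta}, represent the extension by a
Riemann--Hilbert problem (RHP), and apply the steepest-descent method of
\cite{DZ93} with the $L^p$ resolvent estimates of \cite{DZ03}. Its and Shepelsky
\cite{IS} obtained the same RHP without leaving the half-line. Lee and Lenells
\cite{LL} extended that representation to weak solutions by density, and deduced
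the asymptotics from the results of \cite{BJM}, \cite{DMM} for NLS on the line.
Those results rest on the $\dbar$-method of \cite{MM}, \cite{DM}. In this paper we
prove the main theorem of \cite{DP} (Theorem 1 there) from linear ODEs and
classical function theory, without using any of these asymptotic results.

Let $H^{1,1}=\{f\in L^2:f',xf\in L^2\}$. Let $H_q$ be the self-adjoint operator
$-d^2/dx^2$ on the functions $f\in H^1(\rb)\cap H^2(\rb\setminus\{0\})$ with
$f'(0+)-f'(0-)+2qf(0)=0$. As in \cite{DP}, a solution of \eqref{eq:nls} is a
continuous map $u:[0,\infty)\to H^{1,1}(\rb)$ such that
\begin{equation}\label{eq:weak}
u(t)=e^{-iH_qt/2}u_0+i\int_0^te^{-iH_q(t-s)/2}|u(s)|^2u(s)\,ds .
\end{equation}
Even data have a unique solution, which is even (see \cite{DP}, \cite{LL}). Our
proof applies to any even solution and makes no use of well-posedness.

Our result is as follows. The B\"acklund extension and its scattering data are
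recalled in Section \ref{sec:backlund}. We write
\[
\mc F(b_1,b_2)=\frac{b_1\ovl{b_2}}{|b_1|^2+|b_2|^2},\qquad \mc F(0,0)=0 .
\]

\begin{theorem}[Long-time behavior near the ground state]\label{T:main}
Fix $0<q_*<\mu_0$ and $c>0$. There is an $\epsilon_0=\epsilon_0(\mu_0,q_*,c)>0$
with the following property. Let $0<|q|\le q_*$ and $0\le\epsilon\le\epsilon_0$,
and let $u$ solve \eqref{eq:nls} with
\[
u_0=v_{\mu_0}+\epsilon w,\qquad w\text{ even},\qquad \|w\|_{H^{1,1}}\le c .
\]
Let $a$ and $r$ be the scattering function and reflection coefficient of the
B\"acklund extension of $u_0|_{\rb^+}$. Then $a$ has $n$ zeros in $\ovl{\cb^+}$,
where $n=1$ if $q>0$ and $n\in\{1,2\}$ if $q<0$. They are simple and have the form
$z_j=i\mu_j$ with $\mu_j>|q|$; we take $\mu_1>\mu_2$. Their norming constants are
\[
\gamma_j=e^{-i\rho_j}\sqrt{\frac{\mu_j-\beta}{\mu_j+\beta}},\qquad
\rho_j\in\rb,\quad \beta=(-1)^nq .
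\]
For $t\ge1$ set $z_0=|x|/t$, $\nu(s)=\frac1{2\pi}\log(1+|r(s)|^2)$,
$\nu_0=\nu(z_0)$, and
\begin{gather}
l_j=\int_0^\infty\frac{2s\,\nu(s)}{s^2+\mu_j^2}\,ds,\quad
\hat\delta_j=\exp\Big[-i\int_0^{z_0}\frac{\nu(s)\,ds}{s-i\mu_j}\Big],\quad
r_f(z)=r(z)\prod_{j=1}^n\frac{z-\ovl{z_j}}{z-z_j},\notag\\
V_j=-\sqrt{\frac{\mu_j+\beta}{\mu_j-\beta}}\;
e^{i(\mu_j^2t/2+\rho_j+l_j)}\,\hat\delta_j^{\,2}\,e^{-\mu_j|x|},\label{eq:V}\\
\delta(z)=\exp\Big[-i\int_{-\infty}^{z_0}\frac{\nu(s)\,ds}{s-z}\Big],\qquad
\delta_0=\lim_{\cb^+\ni z\to z_0}(z-z_0)^{i\nu_0}\delta(z),\label{eq:delta}\\
k_1=-\frac{\Gamma(1-i\nu_0)}{\sqrt{2\pi}}\,e^{-i\pi/4-\pi\nu_0/2}\,
r_f(z_0)\,\delta_0^2\,e^{i(x^2/(2t)+\nu_0\log t)},\label{eq:k1}\\
p_{2j-1}=\frac{ik_1}{\sqrt t\,(z_0-i\mu_j)},\qquad
p_{2j}=\frac{i\ovl{k_1}}{\sqrt t\,(z_0-i\mu_j)},\qquad
\mc E=\epsilon|q|^{-1/2}t^{-3/4}.\notag
\end{gather}
Fix $M>1$.

\noindent\textnormal{(i)} Let $n=1$. For $|x|\le M$,
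\begin{equation}\label{eq:1near}
u(x,t)=e^{i(\mu_1^2t/2+\rho_1+l_1)}v_{\mu_1}(x)+O(\mc E),
\end{equation}
and for all $x\in\rb$,
\begin{equation}\label{eq:1all}
u(x,t)=-\frac{k_1}{\sqrt t}-2\mu_1\mc F(V_1+p_1,\,p_2V_1+1)+O(\mc E).
\end{equation}

\noindent\textnormal{(ii)} Let $n=2$. For $|x|\le M$,
\begin{equation}\label{eq:2near}
\begin{aligned}
u(x,t)={}&e^{i(\mu_1^2t/2+\rho_1+l_1)}\mu_1
\sech\big(\mu_1|x|-\tanh^{-1}(q/\mu_1)\big)\\
&-2\mu_2\mc F\big(V_2-s_0,\,1+\ovl{V_1}s_0\big)+O(\mc E),
\end{aligned}
\end{equation}
and for all $x\in\rb$,
\begin{equation}\label{eq:2all}
u(x,t)=-\frac{k_1}{\sqrt t}-2\mu_1\mc F(V_1+p_1,\,p_2V_1+1)
-2\mu_2\mc F(s_1,s_2)+O(\mc E).
\end{equation}
Here
\begin{gather*}
s=\frac{2\mu_1}{\mu_1-\mu_2}\,
\frac{(p_2V_1+1)(V_2+p_3)-(V_1+p_1)(p_4V_2+1)}{|V_1+p_1|^2+|p_2V_1+1|^2},\\
s_1=V_2+p_3-\ovl{(p_2V_1+1)}\,s,\qquad s_2=p_4V_2+1+\ovl{(V_1+p_1)}\,s,
\end{gather*}
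and $s_0$ is the value of $s$ for $p_1=\dots=p_4=0$. The implied constants depend
only on $\mu_0,q_*,c$ and, in \eqref{eq:1near} and \eqref{eq:2near}, on $M$.
\end{theorem}

\begin{remark}
In \cite{DP}, $V_j$ is denoted by $\upsilon_j^x$ if $n=1$ and by
$\hat\upsilon_j^x$ if $n=2$. Since $|k_1|^2=\nu_0$, formula \eqref{eq:k1} agrees with
the expression
$\sqrt{2\pi}\,e^{i\pi/4+\pi\nu_0/2}\alpha_0^2\big/\big(\ovl{r_f(z_0)}\,\Gamma(i\nu_0)\big)$
used there, in which $\alpha_0^2=\delta_0^2e^{i(x^2/(2t)+\nu_0\log t)}$.

The theorem in \cite{DP} assumes $\epsilon\le\chi_0|q|^{1/2}$ and has the error
$\epsilon|q|^{-1/2}t^{-1/2-\kappa}$, $\kappa<\frac14$. In case (ii) it also requires
$|q|\sqrt t\to\infty$, and it has two further error terms in \eqref{eq:2all}. It
therefore follows from Theorem \ref{T:main}, with $\chi_0=\epsilon_0\mu_0^{-1/2}$.
The exponent $3/4$ itself is not new (cf. \cite{BJM}, \cite{DMM}, \cite{LL}).
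\end{remark}

\begin{remark}
Theorem \ref{T:main} covers every $0<|q|<\mu_0$ and is uniform as $q\to0$. In
\cite{DP} the threshold is written $\chi_0(\mu_0)$, but it cannot be uniform as
$q\uparrow\mu_0$. In that limit $\|v_{\mu_0}\|_{H^{1,1}}\to0$, so $u_0=0$ would be
admissible, and then $a\equiv1$ has no zero. This is why $q_*$ appears in the
statement.
\end{remark}

To explain the method, consider first the linear case. There the $t^{-3/4}$ error
is a rescaling of the estimate
\[
\int_\rb f(s)e^{-is^2/2}\,ds=\sqrt{2\pi}\,e^{-i\pi/4}f(0)+O(\|f'\|_{L^2}),
\]
which follows from Stokes' theorem once $f$ is extended off the axis
(cf. \cite{DMM}). In the nonlinear case the unknown matrix $m$ appears inside the
resulting area integral, and one usually has to solve an integral equation for it.
For focusing NLS, however, the jump relation of the RHP can be written $m^*m=v$
on $\rb$. Taking the trace and using the maximum principle bounds $m$ for all
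$x,t,z$, so the area integral can be estimated just as in the linear case.
Moreover, $m$ can be built from $u$ by linear ODEs. We therefore never have to show
that an RHP is solvable, or that it reproduces the initial and boundary data.

Several ingredients are borrowed. The symmetry \eqref{eq:sklyanin} goes back to
\cite{Sk} and is used on the half-line in \cite{Fo}, \cite{IS}, \cite{LL}. Formulae
\eqref{eq:ab} come from \cite{BT}, \cite{Ta}, \cite{DP}, and we count and remove the
zeros of $a$ as in \cite{DP}. The function $\delta$ and the triangular deformation
are those of \cite{DZ93}. Non-analytic extensions are due to \cite{MM}, \cite{DM},
and the modified function $\Delta$ of Section \ref{sec:longtime} appears in
\cite{DMM}. The local model is due to Its \cite{Its}. The positivity behind
$m^*m=v$ is familiar from the vanishing lemma of \cite{Zh}. What we add is its use
as a pointwise bound that replaces the operator theory, the extension
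\eqref{eq:T}, which needs neither cutoffs nor H\"older estimates, and a direct
treatment of weak solutions by averaging in time.

In Section \ref{sec:scat} we construct the Jost matrix. Section \ref{sec:backlund}
serves only to identify its scattering data with those named in the theorem.
Section \ref{sec:longtime} contains the main estimate, and Section \ref{sec:local}
the local model. Theorem \ref{T:main} is proved in Section \ref{sec:proof}, using
the Darboux transformation of the Appendix.

\begin{notation}
We write $z=\xi+iy$, $f^\sharp(z)=\ovl{f(-\bar z)}$ (entrywise),
$\sigma_3=\diag(1,-1)$ and $\sigma=\frac12\sigma_3$. The standard basis of $\cb^2$ is
$e_1,e_2$. For a matrix $X$, $X^*$ is the adjoint and $|X|$ the operator norm; note that
$|X^{-1}|=|X|$ if $\det X=1$. Powers are principal. Let $\mc A$ be the class of bounded
continuous functions on $\ovl{\cb^+}$ that are analytic in $\cb^+$. A $2\times2$
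matrix function is \emph{normalized} if it lies in $\mc A$ and tends to $I$ as
$y\to\infty$, uniformly in $\xi$.
\end{notation}

\section{Scattering on the Half-line}\label{sec:scat}

For a function $u(x,t)$ set
\[
Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad L=iz\sigma+Q,\qquad
E=-\frac z2L+\frac i2\sigma_3(Q_x-Q^2).
\]
This is the Zakharov--Shabat Lax pair: multiplying out gives
\begin{equation}\label{eq:curv}
L_t-E_x+[L,E]=\begin{pmatrix}0&d\\-\bar d&0\end{pmatrix},\qquad
d=u_t-\tfrac i2u_{xx}-i|u|^2u .
\end{equation}
Now let $u$ be an even solution of \eqref{eq:nls} with $q\ne0$. For $x\ge0$ and
$z\in\ovl{\cb^+}$, define the Jost vector $g(x,t,z)=(g_1,g_2)^T$ by the Volterra
equations
\begin{equation}\label{eq:volterra}
g_1(x)=1-\int_x^\infty ug_2\,ds,\qquad
g_2(x)=\int_x^\infty e^{iz(s-x)}\bar ug_1\,ds .
\end{equation}
The $j$th term of the Neumann series is at most $\|u\|_{L^1}^j/j!$. Hence
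$g(x,t,\cdot)\in\mc A$, and $u\mapsto g$ is a smooth map from $L^1(\rb^+)$ to
$C([0,\infty])$. We have $g_x=(L-\frac{iz}2)g$, and the Hermitian part of
$L-\frac{iz}2$ is $\diag(0,y)\ge0$. Thus $0<|g|\le1$, and $|g|=1$ for real $z$.

Substituting $u_x=-qu$ in $E$ at $x=0$ gives
\[
E_0(t,z)=\frac12\begin{pmatrix}i|u|^2-iz^2/2&-(z+iq)u\\
(z-iq)\bar u&iz^2/2-i|u|^2\end{pmatrix},\qquad u=u(0,t).
\]
This matrix makes sense for weak solutions.

\begin{lemma}\label{lem:time}
At $x=0$ we have $g_t=(E_0+iz^2/4)g$.
\end{lemma}

\begin{proof}
Write $f^h(t)=\frac1h\int_t^{t+h}f(s)\,ds$. Pairing \eqref{eq:weak} with elements of
$D(H_q)$ and using self-adjointness, we find that $u^h(t)\in D(H_q)$ and
$u^h_t=-\frac i2H_qu^h+i(|u|^2u)^h$. So $u^h$ is $C^1$ in $t$ with values in
$H^{1,1}$, and $u^h(t)|_{\rb^+}$ lies in $H^2$ and satisfies the Robin condition.
Its defect in \eqref{eq:curv} is $d=i(|u|^2u)^h-i|u^h|^2u^h$. As $h\to0$, we have
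$u^h\to u$ in $H^{1,1}$ and $d\to0$ in $L^1$, locally uniformly in $t$.

Form $g,L,E$ with $u^h$ in place of $u$, and put $Z=g_t-(E+iz^2/4)g$. Then $Z\to0$
as $x\to\infty$, and by \eqref{eq:curv}
\[
Z_x=\Big(L-\frac{iz}2\Big)Z+\begin{pmatrix}0&d\\-\bar d&0\end{pmatrix}g .
\]
Hence $\partial_x|Z|\ge-|d|$, and $|Z(0,t)|\le\|d(t)\|_{L^1}$. At $x=0$ we have
$E=E_0$. Integrate $Z(0,t)$ in $t$ and let $h\to0$.
\end{proof}

The matrix $E_0$ has the symmetry
\begin{equation}\label{eq:sklyanin}
E_0K=KE_0^\sharp,\qquad K=\begin{pmatrix}0&z+iq\\z-iq&0\end{pmatrix}.
\end{equation}
So $\phi(t,z)=Kg^\sharp(0,t,z)$ solves $\phi_t=(E_0-iz^2/4)\phi$. In particular
$\phi(t,i|q|)$ vanishes either for all $t$ or for no $t$. Set
\begin{equation}\label{eq:beta}
\beta=|q|\ \text{ if }\phi(\cdot,i|q|)\equiv0,\qquad \beta=-|q|\ \text{ otherwise}.
\end{equation}
In both cases $\phi/(z-i\beta)\in\mc A$. Let $\hat g$ solve
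$\hat g_x=(L+\frac{iz}2)\hat g$ for $x\ge0$, with $\hat g=\phi/(z-i\beta)$ at $x=0$.
Define
\[
Y=(g,\hat g),\qquad \Psi=Ye^{i\theta\sigma},\qquad \theta=xz-\tfrac12tz^2 .
\]
Finally, with $(A,B)^T=g(0,0,z)$, let
\begin{equation}\label{eq:ab}
\begin{aligned}
a(z)&=\frac{(z-iq)AA^\sharp-(z+iq)BB^\sharp}{z-i\beta},&&z\in\ovl{\cb^+},\\
b(z)&=\frac{(z+iq)A(-z)B(z)+(z-iq)A(z)B(-z)}{z+i\beta},&&z\in\rb .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:Y}
For all $x,t\ge0$ the function $Y(x,t,\cdot)$ is normalized, and
\begin{equation}\label{eq:recover}
\ovl{u(x,t)}=\lim_{y\to\infty}y\,Y_{21}(x,t,iy).
\end{equation}
The kernel of $\Psi(x,t,z)$ does not depend on $(x,t)$, and
\begin{equation}\label{eq:gram}
\det\Psi=a\ \text{ in }\ovl{\cb^+},\qquad
\Psi^*\Psi=\begin{pmatrix}1&\bar b\\b&1\end{pmatrix}\ \text{ on }\rb .
\end{equation}
In particular $|a|^2+|b|^2=1$ on $\rb$.
\end{proposition}

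\begin{proof}
Since $u(t)$ is bounded, continuous and integrable, \eqref{eq:volterra} gives
$g=e_1+O(1/y)$ as $y\to\infty$, and then \eqref{eq:recover}. The norm $|\hat g|$ is
nonincreasing in $x$, so $\hat g\in\mc A$. From $\hat g(0)=e_2+O(1/y)$ and
\[
\hat g_1(x)=e^{ixz}\hat g_1(0)+\int_0^xe^{iz(x-s)}u\hat g_2\,ds,\qquad
\hat g_2(x)=\hat g_2(0)-\int_0^x\bar u\hat g_1\,ds
\]
we get $\hat g=e_2+O(1/y)$.

We have $\Psi_x=L\Psi$ for $x\ge0$, and $\Psi_t=E_0\Psi$ at $x=0$. Both $L$ and
$E_0$ have trace zero, and both are skew-Hermitian for real $z$. Hence $\ker\Psi$,
$\det\Psi$ and, for real $z$, $\Psi^*\Psi$ are independent of $(x,t)$. Evaluating at
$x=t=0$ gives \eqref{eq:gram}, because $|A|^2+|B|^2=1$ and $|z\pm iq|=|z-i\beta|$
on $\rb$.
\end{proof}

\section{The B\"acklund Extension}\label{sec:backlund}

In this section $t=0$ and $u=u_0|_{\rb^+}$. Let $P$ solve
\begin{equation}\label{eq:P}
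P_x=(Q-i[\sigma,P])P-PQ,\qquad P(0)=-iq\sigma_3,
\end{equation}
and put $\tilde u=u-iP_{12}$. The \emph{B\"acklund extension} $u^e$ equals $u(x)$ for
$x\ge0$ and $\tilde u(-x)$ for $x<0$.

For a potential in $L^1(\rb)$ and $z\in\ovl{\cb^+}$, let $\psi_1^+,\psi_2^-$ be the
solutions of $\psi_x=L\psi$ with $e^{-ixz/2}\psi_1^+\to e_1$ as $x\to+\infty$ and
$e^{ixz/2}\psi_2^-\to e_2$ as $x\to-\infty$. The \emph{scattering function} is
$a=\det(\psi_1^+,\psi_2^-)$. The \emph{reflection coefficient} is $r=\bar b/\bar a$,
where $b=(\psi_2^-)^*\psi_1^+$ on $\rb$. At a zero of $a$, the \emph{norming constant}
$\gamma$ is defined by $\psi_1^+=\gamma\psi_2^-$.

\begin{proposition}\label{prop:ext}
The extension $u^e$ lies in $L^1(\rb)$, and for this potential
$(\psi_1^+,\psi_2^-)=\Psi(x,0,z)$ for $x\ge0$. Thus its scattering data are given by
\eqref{eq:ab} and by $\Psi(z_j)(1,-\gamma_j)^T=0$.
\end{proposition}

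\begin{proof}
The solution of \eqref{eq:P} is
$P=-iq\bigl(\begin{smallmatrix}\alpha&\omega\\ \bar\omega&-\alpha\end{smallmatrix}\bigr)$,
where
\[
\alpha'=2\re(u\bar\omega)-q|\omega|^2,\qquad \omega'=\alpha(q\omega-2u),\qquad
\alpha(0)=1,\quad\omega(0)=0 .
\]
This system preserves $\alpha^2+|\omega|^2=1$. The first equation gives
$\omega\in L^2$, so $\alpha$ has a limit $\alpha_\infty=\pm1$ and $\omega\to0$. The
second gives $\big||\omega|'-q\alpha|\omega|\big|\le2|u|$. Integrating where
$|\alpha-\alpha_\infty|\le\frac12$ shows that $\omega\in L^1$. Hence
$\tilde u=u-q\omega\in L^1$.

Clearly $\psi_1^+=e^{ixz/2}g$ for $x\ge0$. By \eqref{eq:P},
$\tilde\psi=(z+P)\psi_1^+$ solves the $x$-equation with potential $\tilde u$.
Therefore $-(\tilde\psi_2^\sharp,\tilde\psi_1^\sharp)^T(-x)$ solves it with potential
$u^e$ for $x\le0$. Its behavior at $-\infty$ identifies this solution as
$(z-iq\alpha_\infty)\psi_2^-$, and its value at $x=0$ is $\phi(0,z)$. As $\psi_2^-$
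never vanishes, $\phi(0,i|q|)=0$ exactly when $q\alpha_\infty=|q|$. So
$q\alpha_\infty=\beta$, and $\psi_2^-=\hat g$ at $x=0$.
\end{proof}

\section{Long-time Asymptotics}\label{sec:longtime}

In this section and the next, $C$ denotes absolute constants. For $f,k\in\cb$ put
\[
v[f]=\begin{pmatrix}1+|f|^2&f\\ \bar f&1\end{pmatrix},\qquad
J_k(z)=I+\frac1{iz}\begin{pmatrix}0&k\\ \bar k&0\end{pmatrix}.
\]
The following local model is constructed in Section \ref{sec:local}.

\begin{lemma}\label{lem:model}
Let $|f_0|\le1$, $\nu_0=\frac1{2\pi}\log(1+|f_0|^2)$ and
\begin{equation}\label{eq:k}
k=-\frac{\Gamma(1-i\nu_0)}{\sqrt{2\pi}}\,e^{-i\pi/4-\pi\nu_0/2}f_0 .
\end{equation}
Then $|k|^2=\nu_0$, and there is an entire matrix function $N$ with $\det N=1$,
$N^*N=v[f_0e^{-iz^2/2}]$ on $\rb$, and
\[
|N(z)|\le C,\qquad \big|N(z)z^{i\nu_0\sigma_3}-J_k(z)\big|\le C|f_0|\,y^{-3/2},
\qquad z\in\cb^+ .
\]
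\end{lemma}

\begin{proposition}[Main estimate]\label{prop:main}
Let $r\in H^1(\rb)$ with $\|r\|_{L^\infty}\le1$, and let $x\ge0$, $t>0$. Suppose that
$m$ is normalized, $\det m=1$, and $m^*m=v[re^{i\theta}]$ on $\rb$. Define $\delta$
and $k_1$ by \eqref{eq:delta} and \eqref{eq:k1}, with $r_f=r$. Then for all
$z\in\cb^+$ we have $|m\delta^{-\sigma_3}|\le C$ and
\[
\big|m(z)\delta(z)^{-\sigma_3}-J_{k_1}\big(\sqrt t\,(z-z_0)\big)\big|
\le\frac{C}{t^{3/4}}\Big(\frac{\|r'\|_{L^2}}{y}+\frac{\|r\|_{L^\infty}}{y^{3/2}}\Big).
\]
\end{proposition}

\begin{proof}
We have $\theta=x^2/(2t)-t(z-z_0)^2/2$. Take $\sqrt t\,(z-z_0)$ as the new variable
and absorb $e^{ix^2/(2t)}$ into $r$. This leaves $\delta$ and $k_1$ unchanged, and
multiplies $y$ by $t^{1/2}$ and $\|r'\|_{L^2}$ by $t^{-1/4}$. So we may assume that
$x=z_0=0$, $t=1$ and $\theta=-z^2/2$.

\medskip
\noindent\emph{Step 1 (A priori bound).} On $\rb$ we have
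$|m|^2\le\operatorname{tr}m^*m\le3$. Since $m\in\mc A$, the maximum principle gives
$|m|\le\sqrt3$ in $\cb^+$. Also $\log|\delta|$ is the Poisson integral of
$\pi\nu\mathbf 1_{(-\infty,0)}$, so $1\le|\delta|\le\sqrt2$.

\medskip
\noindent\emph{Step 2 (The scalar factor).} Let $\Delta(z)=z^{i\nu_0}\delta(z)$. Then
$|\Delta^{\pm1}|\le\sqrt2$, and an integration by parts gives
\[
(\log\Delta)'(z)=-i\int_{-\infty}^0\frac{\nu'(s)}{s-z}\,ds .
\]
By Plancherel's theorem, this function lies in the Hardy space $H^2(\cb^+)$ with norm
at most $2\pi\|\nu'\|_{L^2}\le\|r'\|_{L^2}$. Hence $\log\Delta$ is continuous on
$\ovl{\cb^+}$, and its derivative along $\rb$ obeys the same $L^2$ bound. In
particular the limit $\delta_0=\Delta(0)$ exists. On the real axis,
\begin{equation}\label{eq:modDelta}
|\Delta(s)|^2=1\quad(s\ge0),\qquad
|\Delta(s)|^2=\frac{1+|r(s)|^2}{1+|r(0)|^2}\quad(s\le0).
\end{equation}
Set $f=r\Delta/\ovl\Delta$ on $\rb$ and $f_0=f(0)=r(0)\delta_0^2$. Then $|f|=|r|$ and
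$\|f'\|_{L^2}\le3\|r'\|_{L^2}$. Let $N$ be given by Lemma \ref{lem:model} for this
$f_0$; note that $k=k_1$.

\medskip
\noindent\emph{Step 3 (Freezing the coefficient).} Define
$T=\bigl(\begin{smallmatrix}1&T_{12}\\T_{21}&1\end{smallmatrix}\bigr)$ on
$\ovl{\cb^+}$ by
\begin{equation}\label{eq:T}
\begin{aligned}
T_{12}&=\frac{f_0-f(\min\{\xi+y,0\})}{1+|f_0|^2}\,e^{-iz^2/2},\\
T_{21}&=\ovl{\big(f_0-f(\max\{\xi-y,0\})\big)}\;e^{iz^2/2}.
\end{aligned}
\end{equation}
The entry $T_{12}$ vanishes unless $\xi<-y$, and $T_{21}$ vanishes unless $\xi>y$.
In these sectors the respective exponentials have modulus $e^{-|\xi|y}$. Thus $T$ is
continuous, $\det T=1$, and
\begin{equation}\label{eq:Tbound}
|T-I|\le2\|r\|_{L^\infty}e^{-y^2},\qquad
|\dbar T|\le|f'(\xi\mp y)|\,e^{-|\xi|y}\quad\text{for }\pm\xi>y,
\end{equation}
while $\dbar T=0$ for $|\xi|<y$.

Let $X=(X_1,X_2)=m\Delta^{-\sigma_3}$. On $\rb$ we have $X_1^*X_2=fe^{i\theta}$. By
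\eqref{eq:modDelta}, $|X_2|^2=1$ on $\rb^+$ and $|X_1|^2=1+|f_0|^2$ on $\rb^-$. On each
half-line, right multiplication by $T$ keeps the column just named and changes the
inner product of the two columns to $f_0e^{i\theta}$. So $(XT)^*XT$ and
$v[f_0e^{i\theta}]=N^*N$ share their off-diagonal entries and one diagonal entry.
Both have determinant $1$, so they are equal. Therefore
\[
R=m\Delta^{-\sigma_3}TN^{-1}
\]
takes values in $SU(2)$ on $\rb$. It is bounded and continuous on $\ovl{\cb^+}$.
On the imaginary axis $R=m\delta^{-\sigma_3}(Nz^{i\nu_0\sigma_3})^{-1}$, so
$R(iy)\to I$ as $y\to\infty$.

\medskip
\noindent\emph{Step 4 (The Cauchy--Pompeiu formula).} Extend $R$ to $\cb^-$ by
$R(z)=(R(\bar z)^*)^{-1}$. As $\det R=1$, this is a Schwarz reflection of the entries,
up to order and sign. By Step 3 the extension is continuous across $\rb$, so the
distribution $W=\dbar R$ has no part supported on $\rb$. In $\cb^+$ we have
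$W=m\Delta^{-\sigma_3}(\dbar T)N^{-1}$, and so $|W|\le C|\dbar T|$ by Step 1.

Put $\lambda=\|r'\|_{L^2}$. Write $e^{-|\xi|y}=e^{-y^2}e^{-(|\xi|-y)y}$ in
\eqref{eq:Tbound} and use the Cauchy--Schwarz inequality. On each line
$\im z=\eta\ne0$ this gives
\begin{equation}\label{eq:lines}
\|W\|_{L^2(\rb+i\eta)}\le C\lambda e^{-\eta^2},\qquad
\|W\|_{L^1(\rb+i\eta)}\le C\lambda|\eta|^{-1/2}e^{-\eta^2}.
\end{equation}
Hence $S(z)=\frac1\pi\iint_\cb W(\zeta)(z-\zeta)^{-1}\,dA(\zeta)$ satisfies
\[
|S(z)|\le C\lambda\int_\rb e^{-\eta^2}
\min\Big\{\frac1{|\eta-y|^{1/2}},\ \frac1{|\eta|^{1/2}|\eta-y|}\Big\}\,d\eta .
\]
The first alternative shows that $S$ is bounded on $\cb$. For $y>0$, use the first
where $|\eta-y|<y/2$ and the second elsewhere, to get
\[
|S(z)|\le C\lambda\big(y^{1/2}e^{-y^2/4}+y^{-1}\big)\le C\lambda/y .
\]
Now $\dbar(R-S)=0$. By Weyl's lemma and Liouville's theorem, $R-S$ is constant
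almost everywhere. Since $R$ is continuous and $R(iy)\to I$, we conclude that
$|R-I|\le C\lambda/y$ throughout $\cb^+$.

Finally $m\delta^{-\sigma_3}=RNT^{-1}z^{i\nu_0\sigma_3}$, and all four factors are
bounded. Thus
\[
\big|m\delta^{-\sigma_3}-Nz^{i\nu_0\sigma_3}\big|\le C\big(|R-I|+|T-I|\big)
\le C\big(\lambda y^{-1}+\|r\|_{L^\infty}e^{-y^2}\big).
\]
Lemma \ref{lem:model} and the inequality $e^{-y^2}\le y^{-3/2}$ complete the proof.
\end{proof}

\section{The Localized Problem}\label{sec:local}

The model is the parabolic cylinder solution of \cite{Its}. We need estimates only in
terms of $\im z$, and these can be read off from a single Fourier integral.

\begin{proof}[Proof of Lemma \ref{lem:model}]
Write $\nu=\nu_0$. We use the duplication formula for $\Gamma$ and the identities
$|\Gamma(1+is)|^2=\pi s/\sinh\pi s$ and $|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s$,
$s\in\rb$. The first identity gives $|k|^2=\nu\le|f_0|^2$. For $z\in\cb^+$ let
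\[
F(z)=\frac1{\Gamma(1-i\nu)}\int_0^\infty s^{-i\nu}e^{izs+is^2/2}\,ds,\qquad
G=-F'-izF .
\]
Rotating the path to $e^{i\pi/4}\rb^+$ shows that $F$ and $G$ are entire, of order at
most $2$. An integration by parts gives $G'=\nu F$. Set
\[
N=\begin{pmatrix}G^\sharp&-kF\\-\bar kF^\sharp&G\end{pmatrix}e^{\pi\nu\sigma_3/2}.
\]
The two relations between $F$ and $G$ say that $\Phi=Ne^{-iz^2\sigma/2}$ solves
\[
\Phi'=\begin{pmatrix}-iz/2&k\\-\bar k&iz/2\end{pmatrix}\Phi .
\]
So $\det\Phi$ is constant, and $\Phi^*\Phi$ is constant on $\rb$. We compute both at
$z=0$. From $\int_0^{\infty e^{i\pi/4}}s^{p-1}e^{is^2/2}ds=2^{p/2-1}e^{i\pi p/4}\Gamma(p/2)$
we obtain
\[
F(0)=\frac{\sqrt{\pi/2}\;2^{i\nu/2}e^{i\pi/4+\pi\nu/4}}{\Gamma(1-\frac{i\nu}2)},\qquad
G(0)=\frac{\sqrt\pi\;2^{i\nu/2}e^{\pi\nu/4}}{\Gamma(\frac12-\frac{i\nu}2)} .
\]
Therefore
\[
|G(0)|^2=\tfrac12(e^{\pi\nu}+1),\qquad |kF(0)|^2=\tfrac12(e^{\pi\nu}-1),\qquad
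-2kF(0)G(0)=f_0 .
\]
These identities give $\det N(0)=1$ and $N(0)^*N(0)=v[f_0]$. Hence $\det N=1$, and
$N^*N=v[f_0e^{-iz^2/2}]$ on $\rb$.

Without the factor $e^{is^2/2}$, $F$ would equal $(-iz)^{i\nu-1}$. Since
$|e^{is^2/2}-1|\le2s^{p-1}$ for $1\le p\le3$,
\begin{equation}\label{eq:F}
|F(z)-(-iz)^{i\nu-1}|\le Cy^{-p},\qquad 1\le p\le3 .
\end{equation}
Also $|F'|\le Cy^{-2}$, so $G-(-iz)^{i\nu}\to0$ as $y\to\infty$ with $\xi$ fixed. The
derivative of this difference is $\nu(F-(-iz)^{i\nu-1})=O(\nu y^{-5/2})$. Integrating
vertically, we get
\begin{equation}\label{eq:G}
|G(z)-(-iz)^{i\nu}|\le C\nu y^{-3/2}.
\end{equation}
As $e^{\pi\nu/2}z^{i\nu}=(-iz)^{i\nu}$, the estimate for $Nz^{i\nu\sigma_3}-J_k$ follows
from \eqref{eq:G} and \eqref{eq:F} with $p=\frac32$. It shows that $|N|\le C$ for
$y\ge1$. On $\rb$ we have $|N|\le\sqrt3$, and the Phragm\'en--Lindel\"of principle
bounds $N$ in the strip $0<y<1$.
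\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{sec:proof}

From now on constants may depend on $\mu_0,q_*,c$, and $\epsilon_0\le1$ is small in
terms of these. For $\epsilon=0$ and $t=0$, differentiation shows that
\[
g=\frac1{z+i\mu_0}\begin{pmatrix}z+i\mu_0\tanh\vartheta\\ i\mu_0\sech\vartheta\end{pmatrix},
\qquad \vartheta=\mu_0x+\tanh^{-1}(q/\mu_0).
\]
So in this case $A$ and $B$ are
\[
A_0=\frac{z+iq}{z+i\mu_0},\qquad B_0=\frac{i\sqrt{\mu_0^2-q^2}}{z+i\mu_0}.
\]

\begin{lemma}\label{lem:AB}
The differences $A-A_0$ and $B-B_0$ are $O(\epsilon)$ in $H^1(\rb)$ and in
$L^\infty(\cb^+)$.
\end{lemma}

\begin{proof}
At $x=0$, the $j$th term of the Neumann series for \eqref{eq:volterra} is
\[
\pm\int_{0<s_1<\dots<s_j}e^{iz(s_j-s_{j-1}+\dots\pm s_1)}\,
\ovl{u_0}(s_j)\,u_0(s_{j-1})\,\ovl{u_0}(s_{j-2})\cdots\,ds_1\cdots ds_j .
\]
The frequency $s_j-s_{j-1}+\dots\pm s_1$ lies in $[0,s_j]$. Put $U=v_{\mu_0}+|w|$. The
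product of the $j$ factors differs from its value for $\epsilon=0$ by at most
$j\epsilon\,U(s_1)\cdots U(s_j)$. Apply Plancherel's theorem in $s_j$ and Minkowski's
inequality in the other variables. The change in the $j$th term then has $H^1$ norm
at most
\[
Cj\epsilon\,\|(1+s)U\|_{L^2(\rb^+)}\,\|U\|_{L^1(\rb^+)}^{j-1}\big/(j-1)! .
\]
Summing over $j$ gives the $H^1$ bound. The $L^\infty$ bound follows from the
Sobolev inequality and the maximum principle.
\end{proof}

\begin{proposition}[The scattering data]\label{prop:data}
The assertions of Theorem \ref{T:main} about $n$, $z_j$ and $\gamma_j$ hold, and the
number \eqref{eq:beta} equals $(-1)^nq$. Moreover:
\begin{enumerate}
\item[\textnormal{(i)}] $q_*<\mu_1<2\mu_0$, and $\mu_1-\mu_2\ge1/C$ if $n=2$;
\item[\textnormal{(ii)}] $|r|$ is even, $r(0)=0$, $r_f\in H^1(\rb)$,
$\|r_f\|_{L^\infty}\le C\epsilon$ and $\|r_f'\|_{L^2}\le C\epsilon|q|^{-1/2}$;
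\item[\textnormal{(iii)}] the function $a_f=a\prod_j\frac{z-\ovl{z_j}}{z-z_j}$ satisfies
$a_f^{\pm1}\in\mc A$, $r_f=\bar b/\ovl{a_f}$, and
\[
a_f(z)=\exp\Big[i\int_\rb\frac{\nu(s)\,ds}{s-z}\Big],\qquad z\in\cb^+ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:ab} and Lemma \ref{lem:AB}, uniformly in $\ovl{\cb^+}$,
\begin{equation}\label{eq:ahat}
\hat a(z):=\frac{z-i\beta}{z+i|q|}\,a(z)
=\frac{z+iq}{z+i|q|}\cdot\frac{z-i\mu_0}{z+i\mu_0}+O(\epsilon).
\end{equation}
The leading term has modulus $1$ on $\rb$ and at infinity. By Rouch\'e's theorem,
$\hat a$ has one zero in $\ovl{\cb^+}$ if $q>0$ and two if $q<0$, counted with
multiplicity. On the imaginary axis $\hat a$ is real. Fix $q_*<y_1<y_2<\mu_0$. By
\eqref{eq:ahat}, $\hat a(iy)$ changes sign in $(y_2,2\mu_0)$ and, if $q<0$, also in
$(0,y_1)$. This accounts for all the zeros, and they are simple.

If $\beta=-|q|$, then $a=\hat a$. If $\beta=|q|$, then $\hat a(i|q|)=0$. In that case
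$q<0$, the point $i|q|$ is the lower zero of $\hat a$, and $a$ has only the upper
zero. In all cases $\beta=(-1)^nq$, and (i) holds.

At a zero $i\mu$ of $a$, \eqref{eq:ab} gives $(\mu-q)|A|^2=(\mu+q)|B|^2$. As
$(A,B)\ne0$, this forces $\mu\ge|q|$. Equality would give $\phi(0,i|q|)=0$, that is
$\beta=|q|$, and then $a(i|q|)\ne0$ by the previous paragraph. So $\mu_j>|q|$, and
neither $A$ nor $B$ vanishes at $z_j$. The first row of $g=\gamma_j\hat g$ at
$x=t=0$ now gives
\[
|\gamma_j|^2=\frac{(\mu_j-\beta)^2|A|^2}{(\mu_j+q)^2|B|^2}
=\frac{\mu_j-\beta}{\mu_j+\beta}.
\]

The function $a_f\in\mc A$ has no zeros, and by \eqref{eq:ahat} it is bounded away from
zero at infinity. So $\log|a_f|$ is the Poisson integral of its boundary values, which
are $-\pi\nu$ because $|a|^{-2}=1+|r|^2$. Together with $a_f(iy)\to1$, this proves
(iii).

The numerator of $b$ in \eqref{eq:ab} is odd, so $|b|$ is even and $b(0)=0$. The same
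then holds for $r$. The numerator vanishes identically for $\epsilon=0$, so
\[
b(z)=\frac{z+iq}{z+i\beta}\Lambda(z)+\frac{z-iq}{z+i\beta}\Lambda(-z),\qquad
\Lambda(z)=A(-z)B(z)-A_0(-z)B_0(z).
\]
Here $\|\Lambda\|_{H^1}\le C\epsilon$ by Lemma \ref{lem:AB}. The rational factors
$\frac{z\pm iq}{z\pm i\beta}$ and $\frac{z-\ovl{z_j}}{z-z_j}$ have modulus $1$ on $\rb$.
Their derivatives have $L^2$ norm at most $C|q|^{-1/2}$, since $\mu_j>|q|$. Hence
\[
\|b\|_{L^2}+\|b\|_{L^\infty}\le C\epsilon,\qquad \|b'\|_{L^2}\le C\epsilon|q|^{-1/2},
\qquad \|a_f'\|_{L^2}\le C|q|^{-1/2}.
\]
As $|a_f|\ge\frac12$ on $\rb$, (ii) follows.
\end{proof}

For $\mf b\in\cb^2$ let $\Pi[\mf b]$ be the orthogonal projection onto $\cb\mf b$, so
that $\mc F(\mf b)=\Pi[\mf b]_{12}$. The distance between two rank-one projections is
the sine of the angle between their ranges. Therefore
\begin{equation}\label{eq:proj}
\big|\Pi[\mf b]-\Pi[\mf b']\big|\le|\mf b-\mf b'|/|\mf b|,\qquad \mf b\ne0,
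\end{equation}
and this holds trivially for $\mf b'=0$ as well.

\begin{proof}[Proof of Theorem \ref{T:main}]
By evenness we may take $x\ge0$. By Propositions \ref{prop:Y} and \ref{prop:ext}, the
kernel of $Y(z_j)$ is spanned by $\mf e_j=e^{i\theta(z_j)\sigma}(1,-\gamma_j)^T$. Apply
Lemma \ref{lem:darboux} at $z_2$ (if $n=2$) and then at $z_1$. We obtain a normalized
$Y_f$ with $\det Y_f=a_f$ and $Y_f^*Y_f=Y^*Y$ on $\rb$. By \eqref{eq:gram} and
Proposition \ref{prop:data},
\[
m=Y_f\,\diag(a_f^{-1},1)
\]
satisfies the hypotheses of Proposition \ref{prop:main} with the coefficient $r_f$.

Since $\nu$ is even, $a_f(z_j)\delta(z_j)^2=e^{il_j}\hat\delta_j^{\,2}$. Thus
$V_j=-\gamma_j^{-1}(a_f\delta^2e^{i\theta})(z_j)$ by \eqref{eq:V}, and
$Y_f(z_j)\mf e_j$ is a nonzero multiple of
\[
\mf c_j=m(z_j)\delta(z_j)^{-\sigma_3}(V_j,1)^T .
\]
The Darboux factor belonging to $z_1$, evaluated at $z_2$, is a nonzero multiple of
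\[
D[\mf c_1]=I-\frac{2\mu_1}{\mu_1-\mu_2}\big(I-\Pi[\mf c_1]\big).
\]
So \eqref{eq:recover} and Lemma \ref{lem:darboux} give the exact formula
\begin{equation}\label{eq:exact}
u=u_f-\Sigma(\mf c),\qquad
\Sigma(\mf c)=2\mu_1\mc F(\mf c_1)+2\mu_2\mc F\big(D[\mf c_1]\mf c_2\big).
\end{equation}
Here $\ovl{u_f}=\lim_{y\to\infty}y\,m_{21}(iy)$, and the last term is absent if $n=1$.
The matrix $D[\mf c_1]$ is Hermitian, with eigenvalues $1$ and
$-\frac{\mu_1+\mu_2}{\mu_1-\mu_2}$. By Proposition \ref{prop:data}(i), it and its inverse
are bounded. Hence, by \eqref{eq:proj} and $\mu_2<\mu_1$, for any vectors $\mf c_j'$,
\begin{equation}\label{eq:lip}
|\Sigma(\mf c)-\Sigma(\mf c')|\le C\sum_{j=1}^n\mu_j\,
\frac{|\mf c_j-\mf c_j'|}{|\mf c_j|}.
\end{equation}

We now use Proposition \ref{prop:main} and Proposition \ref{prop:data}(ii) twice.
Multiplying the $(2,1)$ entry at $z=iy$ by $y$ and letting $y\to\infty$ gives
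\begin{equation}\label{eq:uf}
u_f=-k_1/\sqrt t+O(\mc E).
\end{equation}
Taking $z=z_j$ and recalling that $\mu_j>|q|$ gives
\begin{equation}\label{eq:mzj}
m(z_j)\delta(z_j)^{-\sigma_3}=\begin{pmatrix}1&p_{2j-1}\\p_{2j}&1\end{pmatrix}
+O(\mc E/\mu_j).
\end{equation}
The left side is bounded and has determinant $1$, so $|\mf c_j|\ge|(V_j,1)|/C$. Take
$\mf c_j'=(V_j+p_{2j-1},\,p_{2j}V_j+1)^T$. The factor $\mu_j$ in \eqref{eq:lip} cancels
the factor $1/\mu_j$ in \eqref{eq:mzj}, and we obtain
\[
u=-k_1/\sqrt t-\Sigma(\mf c')+O(\mc E).
\]
For $n=1$ this is \eqref{eq:1all}. For $n=2$, note that $\mf c_1'\ne0$ because
$p_1,p_2=O(\epsilon)$, and that $I-\Pi[\mf c_1']$ is the projection onto
$\big(\ovl{p_2V_1+1},\,-\ovl{(V_1+p_1)}\big)^T$. Hence
$D[\mf c_1']\mf c_2'=(s_1,s_2)^T$, which gives \eqref{eq:2all}.

Finally let $0\le x\le M$. Since $r_f(0)=0$,
\[
|k_1|\le|r_f(z_0)|\le\|r_f'\|_{L^2}\,(M/t)^{1/2}.
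\]
So $k_1/\sqrt t=O(\mc E)$ and $p_{2j-1},p_{2j}=O(\mc E/\mu_j)$. These terms can be
dropped from \eqref{eq:uf} and \eqref{eq:mzj}. The same argument then gives
$u=-\Sigma(\mf c')+O(\mc E)$ with $\mf c_j'=(V_j,1)^T$. For $n=2$ we have
$D[\mf c_1']\mf c_2'=(V_2-s_0,\,1+\ovl{V_1}s_0)^T$. Moreover
$\hat\delta_1=1+O(\epsilon^2/t)$, so by \eqref{eq:V} and \eqref{eq:proj},
\[
-2\mu_1\mc F(V_1,1)=e^{i(\mu_1^2t/2+\rho_1+l_1)}\mu_1
\sech\big(\mu_1x-\tanh^{-1}(\beta/\mu_1)\big)+O(\mc E).
\]
With $\beta=(-1)^nq$, this proves \eqref{eq:1near} and \eqref{eq:2near}.
\end{proof}

\section{Appendix - Removing a zero by a Darboux transformation}

The transformation is classical (see e.g. the appendix of \cite{DP}). In our setting
it amounts to division by a matrix Blaschke factor.

\begin{lemma}\label{lem:darboux}
Let $Y$ be normalized, let $\det Y$ have a simple zero at $i\mu$, $\mu>0$, and let
$\mf e$ span $\ker Y(i\mu)$. Then there is a normalized $\widetilde Y$, invertible at
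$i\mu$, such that
\[
Y(z)=\Big(I-\frac{2i\mu}{z+i\mu}\Pi\Big)\widetilde Y(z),\qquad
\Pi=\Pi\big[\widetilde Y(i\mu)\mf e\big].
\]
We have $\det\widetilde Y=\frac{z+i\mu}{z-i\mu}\det Y$,
$\widetilde Y^*\widetilde Y=Y^*Y$ on $\rb$, and $\ker\widetilde Y(z)=\ker Y(z)$ for
$z\ne i\mu$. Moreover,
\[
\lim_{y\to\infty}y\,\ovl{\big(Y_{21}-\widetilde Y_{21}\big)(iy)}=-2\mu\,\Pi_{12}.
\]
\end{lemma}

\begin{proof}
Since the zero is simple, $Y(i\mu)$ has rank one. Let $\Pi$ be the orthogonal projection
onto the orthogonal complement of its range, and set
$\widetilde Y=\big(I+\frac{2i\mu}{z-i\mu}\Pi\big)Y$. The singularity at $i\mu$ is
removable, so $\widetilde Y$ is normalized. The inverse of the prefactor is
$I-\frac{2i\mu}{z+i\mu}\Pi$, which is unitary on $\rb$ and has determinant
$\frac{z-i\mu}{z+i\mu}$. In particular $\widetilde Y(i\mu)$ is invertible. From
$0=Y(i\mu)\mf e=(I-\Pi)\widetilde Y(i\mu)\mf e$ we see that $\widetilde Y(i\mu)\mf e$
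spans the range of $\Pi$. The limit follows from $\widetilde Y(iy)\to I$ and
$\ovl{\Pi_{21}}=\Pi_{12}$.
\end{proof}

\end{document}
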